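\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\qa}{\mathsf{a}}
\newcommand{\qb}{\mathsf{b}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\qr}{\mathsf{r}}
\newcommand{\qs}{\mathsf{s}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\fk}{f_{\rm KPZ}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{The exact rate of decoupling\\ in the stationary two-species ASEP}
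\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary two-species asymmetric simple exclusion process on $\Z$. In the totally asymmetric case, Ferrari and Gernholt proved that its two marginal height functions become independent along their characteristics. We prove this for every asymmetry and determine the leading correction. The joint distribution function exceeds the product of its marginals by $t^{-2/3}$ times an explicit expression in Baik--Rains distributions, up to an error that is uniformly $o(t^{-2/3})$. We also show that the covariance of the unscaled heights is bounded and compute its limit, give a decoupling bound of the same order for any number of species, and identify the weak limit of the off-diagonal two-point functions on the scale $t^{-4/3}$.
\end{abstract}

\section{Introduction and main results}

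The two normal modes of the two-species asymmetric simple exclusion process (ASEP) travel at different speeds, and their dependence is expected to vanish for large times. This paper measures the dependence that remains. Section~\ref{sec_motivation} describes the question and Section~\ref{sec_results} contains the results.

\subsection{Motivation: decoupling of normal modes}\label{sec_motivation}

Nonlinear fluctuating hydrodynamics~\cite{FSS13,Spo14} predicts that self-coupled normal modes with distinct velocities behave like independent one-component KPZ systems. Ferrari and Gernholt~\cite{FG25} confirmed two instances of this prediction for stationary two-species exclusion. Their Theorem~1.1 states that, in the totally asymmetric case (TASEP), the joint law of the two rescaled heights tends to a product of Baik--Rains laws. They also showed, for general asymmetry, that the off-diagonal two-point functions are $o(t^{-2/3})$ in the weak sense. The first result uses backwards geodesics and was left open for ASEP. Neither result identifies the size of the coupling. We find the first non-vanishing term in both, for all densities and asymmetries.

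\subsection{Model formulation and results}\label{sec_results}

\paragraph{Model and notation.}
Fix $q\in[0,1)$. Particles on $\Z$ jump to the right at rate $1/(1-q)$ and to the left at rate $q/(1-q)$, subject to exclusion. For $0<\rho_1<\rho_2<1$, let $\eta^1_t\le\eta^2_t$ be two such processes under the basic coupling, in the unique translation-invariant stationary law whose marginals are Bernoulli with densities $\rho_1$ and $\rho_2$. Thus $\eta^1$ records the first class particles and $\eta^2$ all particles. Our $\rho_2$ is the $\rho_1+\rho_2$ of~\cite{FG25}, and our time $t$ is their $t/(1-q)$. Put $\chi_\alpha=\rho_\alpha(1-\rho_\alpha)$ and $v_\alpha=1-2\rho_\alpha$.

The height function $H^\alpha$ satisfies $H^\alpha(0,0)=0$ and $H^\alpha(x-1,t)-H^\alpha(x,t)=\eta^\alpha_t(x)$. Its increment in time at $x$ is the net number of jumps from $x$ to $x+1$. The height function of~\cite{FG25} is $x+2H^\alpha(x,t)$. With $\Lambda_\alpha=2\chi_\alpha^{1/3}t^{2/3}$ and $x_\alpha(w)=\lfloor v_\alpha t+w\Lambda_\alpha\rfloor$, set
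\begin{equation}
\h^\alpha(w,t)=-\frac{H^\alpha(x_\alpha(w),t)-\E H^\alpha(x_\alpha(w),t)}{\chi_\alpha^{2/3}t^{1/3}}.
\end{equation}
By~\cite{Agg18}, its law converges to the Baik--Rains distribution $F_w$ of~\cite{BR00}. We split the density $f_w=F_w'$ into two parts,
\begin{equation}
f_w^\pm(s)=\frac12\Big(f_w(s)\pm\partial_w\int_{-\infty}^sF_w(u)\,du\Big).
\end{equation}
Let $\fk$ be the KPZ scaling function~\cite{PS04}, the probability density $\frac14\partial_w^2\int s^2\,dF_w(s)$, and let $P(w)=\int_{-\infty}^w\fk$. We shall see that $f_w^+$ and $f_w^-$ are nonnegative, with integrals $P(w)$ and $1-P(w)$. The strength of the coupling is given by the constant
\begin{equation}\label{eq_kappa}
\kappa=\kappa(\rho_1,\rho_2)=\sum_{j\ge0}\frac{\theta q^j}{(1-\theta q^j)^2},\qquad \theta=\frac{\rho_1(1-\rho_2)}{\rho_2(1-\rho_1)}.
\end{equation}
It satisfies $\kappa\le\chi_1\chi_2(1-q)^{-1}(\rho_2-\rho_1)^{-2}$, with equality for $q=0$.

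\paragraph{Main results.}

\begin{thm}\label{thm_main}
For all $w,z\in\R$, as $t\to\infty$ and uniformly in $s,r\in\R$,
\begin{equation}\label{eq_main}
\begin{aligned}
&\Pb\big(\h^1(w,t)\le s,\ \h^2(z,t)\le r\big)-\Pb\big(\h^1(w,t)\le s\big)\,\Pb\big(\h^2(z,t)\le r\big)\\
&\qquad=\frac{\kappa}{(\chi_1\chi_2t)^{2/3}}\Big[f_w^-(s)f_z(r)+f_w(s)f_z^+(r)\Big]+o(t^{-2/3}).
\end{aligned}
\end{equation}
In particular, the joint distribution function tends to $F_w(s)F_z(r)$.
\end{thm}

The bracket has integral $1-P(w)+P(z)$, which is at least $1$ for $w\le z$. So the exponent $2/3$ cannot be improved. Since $F_w=F_{-w}$, the bracket equals $f_0(s)f_0(r)$ for $w=z=0$.

The next theorem gives bounds that hold at all space-time points $\pp=(x,t)$ with $t\ge0$. Recall that random variables are \emph{associated} if any two nondecreasing square-integrable functions of them have nonnegative covariance. For a Lipschitz function $\Phi$ of finitely many variables, $\|\Phi\|$ denotes the sum of its Lipschitz constants in the individual variables.

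\begin{thm}\label{thm_cov}
\begin{itemize}
\item[(a)] The variables $H^\alpha(\pp)$ are associated. For all $\pp,\pp'$,
\[
\sum_{m,m'\in\Z}\big|\Cov\big(\Id_{\{H^1(\pp)\le m\}},\Id_{\{H^2(\pp')\le m'\}}\big)\big|=\Cov\big(H^1(\pp),H^2(\pp')\big)\le2\kappa .
\]
\item[(b)] For all $w,z\in\R$,
\[
\lim_{t\to\infty}\Cov\big(H^1(x_1(w),t),H^2(x_2(z),t)\big)=\kappa\,\big(1-P(w)+P(z)\big).
\]
\item[(c)] Consider the stationary $n$-species ASEP with marginal densities $\rho_1<\dots<\rho_n$. Let $\Phi$ be a Lipschitz function of finitely many values of $H^1,\dots,H^{n-1}$, and let $\Psi$ be a Lipschitz function of finitely many values of $H^n$. Then
\[
|\Cov(\Phi,\Psi)|\le8\,\kappa(\rho_{n-1},\rho_n)\,\|\Phi\|\,\|\Psi\| .
\]
\end{itemize}
\end{thm}

In (c) the densities may depend on $t$. By induction on $n$, the rescaled space-time height fields of all species are therefore asymptotically independent, in finite-dimensional distributions, whenever the densities stay in a compact subset of $(0,1)$ and their gaps are much larger than $t^{-1/3}$. For gaps of order $t^{-1/3}$ the initial profiles converge to the stationary horizon~\cite{ACH24,BSS22}, whose components are dependent.

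Finally, let $S_{\alpha,\beta}(x,t)=\Cov(\eta^\alpha_t(x),\eta^\beta_0(0))$ be the two-point function.

\begin{thm}\label{thm_twopoint}
For every $v\in\R$ and every smooth $\phi$ with compact support,
\[
\begin{aligned}
\lim_{t\to\infty}\Lambda_1\sum_{x\in\Z}\phi\Big(\frac{x-vt}{\Lambda_1}\Big)S_{1,2}(x,t)&=\kappa\,\Id_{\{v=v_1\}}\int_\R\phi'\fk,\\
\lim_{t\to\infty}\Lambda_2\sum_{x\in\Z}\phi\Big(\frac{x-vt}{\Lambda_2}\Big)S_{2,1}(x,t)&=-\kappa\,\Id_{\{v=v_2\}}\int_\R\phi'\fk .
\end{aligned}
\]
\end{thm}

In other words, $\Lambda_1^2S_{1,2}$ and $\Lambda_2^2S_{2,1}$ converge weakly to $-\kappa\fk'$ and $\kappa\fk'$ around their characteristics. The result of~\cite{FG25} is that the two sums, without the prefactors $\Lambda_\alpha\asymp t^{2/3}$, tend to zero.

\begin{remark}
Theorem~\ref{thm_twopoint} holds in the same weak sense as in~\cite{FG25}. We do not prove it pointwise in $x$. We also do not treat the non-stationary initial data of~\cite{FG25}.
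\end{remark}

\paragraph{Key techniques.}
The stationary law is the output of a queue, and $\kappa$ is the variance of the queue length. Generating the queue outwards from the origin shows that the heights are associated (Lemma~\ref{lem_assoc}). The queue also contains a second two-species configuration. Evolving the first configuration forwards is equivalent to evolving the second with mirrored jumps (Proposition~\ref{prop_reversal}). It follows that the two heights become independent, up to superpolynomially small errors, once we subtract two variables that depend only on the queue near the origin. The correction in \eqref{eq_main} is the effect of adding these variables back. We compute it by linearising a single height function in the initial data near the origin (Proposition~\ref{prop_linear}).

\paragraph{Related work.}
Aggarwal, Corwin and Hegde~\cite[Corollaries~2.15 and~2.16]{ACH24} proved decoupling for ASEP in a double limit, where the density gap is a large multiple of $t^{-1/3}$. A correction given by a product of densities, as in \eqref{eq_main}, is known for the Airy$_2$ process at large separation~\cite{AvM05,Wid04}. There it comes from exact two-point formulas, which we do not use.

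The queueing construction is due to~\cite{Ang06,FM07} for TASEP and to Martin~\cite{Mar20} for ASEP. Its use for decoupling comes from~\cite{FG25}. Time reversal of multi-line processes appears for TASEP in~\cite{FM07}, and Proposition~\ref{prop_reversal} rests on the algebra of the matrix product ansatz~\cite{DJLS93,PEM09}. In last passage percolation, analogues of our two-sided construction are found in~\cite{BEMSS25}, and negative association of Busemann increments is studied in~\cite{BSh26}. Bounding dependence by covariances under association goes back to Newman~\cite{New80}. In Section~\ref{sec_local} we use a duality of Bufetov and Dordzhiev~\cite{BD26} to carry over to ASEP a random walk comparison from last passage percolation~\cite{BBS20,SS20}.

\paragraph{Outline.}
Section~\ref{sec_loc} localises a single height function. Section~\ref{sec_measure} treats the stationary measure, and Section~\ref{sec_local} the influence of the initial data near the origin. Theorem~\ref{thm_main} is proven in Section~\ref{sec_decoupling}, and Theorems~\ref{thm_cov} and~\ref{thm_twopoint} in Section~\ref{sec_twopoint}. The appendix verifies a matrix identity.

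\section{Localisation of ASEP height functions}\label{sec_loc}

A quantity is \emph{negligible} if it is $O(t^{-n})$ for every $n$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Two random variables are \emph{nearly independent} if they agree w.o.p.\ with independent ones. All variables below have moments that grow at most polynomially in $t$, so events of negligible probability can be ignored in $L^2$ estimates. Constants $C,c>0$ may change from line to line, and $t$ is large in all asymptotic statements.

\subsection{Basic coupling and known estimates}

A \emph{profile} is a function $H:\Z\to\Z$ with $H(y-1)-H(y)\in\{0,1\}$. In the basic coupling, each bond $(y,y+1)$ carries a right and a left Poisson clock, which act by
\[
H(y)\mapsto\min\{H(y-1),H(y+1)+1\},\qquad H(y)\mapsto\max\{H(y-1)-1,H(y+1)\}.
\]
Hence $H(x,t)$ is nondecreasing in the initial profile and in the set of right rings, and nonincreasing in the set of left rings. The evolution commutes with adding constants and preserves the sitewise order of configurations. Influence travels a distance $n\ge Ct$ in time $t$ with probability at most $Ce^{-cn}$; we call this \emph{finite speed}. The \emph{mirrored} ASEP has the two rates interchanged.

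Consider a stationary ASEP of density $\rho$, with $\chi$, $v$, $\Lambda$, $x(w)$ and $\h$ defined as above. Let $X_t$ be the discrepancy created by changing the site $0$ at time $0$. We use the following weak form of \cite[Theorems~2.4 and~2.5]{LS25}. For fixed $A$, for $|x-vt|\le At^{2/3}$ and $1\le\lambda\le t^{1/4}$,
\begin{equation}\label{eq_tails}
\Pb\big(|H(x,t)-\E H(x,t)|>\lambda t^{1/3}\big)+\Pb\big(|X_t-vt|>\lambda t^{2/3}\big)\le Ce^{-c\lambda},
\end{equation}
uniformly for $\rho$ in compact subsets of $(0,1)$. Moreover,
\begin{equation}\label{eq_X}
\lim_{t\to\infty}\Pb\big(X_t\le x(w)\big)=P(w).
\end{equation}
This is \cite[Corollary~2.6]{LS25}, because $\Cov(\eta_t(x),\eta_0(0))=\chi\Pb(X_t=x)$.

\subsection{One-sided localisation}

\begin{lem}\label{lem_fill}
Let $\eta_t$ be stationary, and let $\hat\eta_0$ be $\eta_0$ with all sites $i\le0$ filled. Then
\[
\Pb\big(\hat\eta_t(i)\ne\eta_t(i)\text{ for some }i>y\big)\le(1-q)^{-1}\Pb(X_t>y).
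\]
If instead all sites $i\ge0$ are emptied, the same holds with $i<y$ and $X_t<y$.
\end{lem}

\begin{proof}
We use the label process of~\cite{BS09}. We may empty the site $0$ in $\eta_0$, as this only adds a discrepancy. Label the discrepancies between $\eta_t$ and $\hat\eta_t$ by $0,-1,-2,\dots$ from right to left. The particle $X_t$ is one of them and starts with label $0$.

Rings between two adjacent discrepancies do not affect $(\eta,\hat\eta)$. Given these two processes, the label of $X$ therefore moves up at rate $1/(1-q)$ and down at rate $q/(1-q)$, whenever the discrepancies concerned are adjacent. The law $(1-q)q^{|j|}$ on $j\le0$ is reversible for each such move. The label starts at the top, so it dominates this law. Thus $X_t$ is the rightmost discrepancy with conditional probability at least $1-q$. The second statement follows by exchanging particles with holes and left with right.
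\end{proof}

\begin{lem}\label{lem_cone}
Fix $\e>0$ and let $H$ be stationary. Let $x\in\Z$, $0\le u_0<T\le t$ and $t^\e\le\tau\le T-u_0$. For a large constant $C_0$, put
\[
\Gamma_\pm(u)=x-v(T-u)\pm\big((T-u)\tau^{-1/4}+C_0\tau\big).
\]
Then $H(x,T)$ agrees w.o.p.\ with a function of $(H(y,u_0):y\ge\Gamma_-(u_0))$ and of the clocks in $\{(y,u):u_0\le u\le T,\ y\ge\Gamma_-(u)\}$. This function commutes with adding constants. The same holds with $y\le\Gamma_+$ in place of $y\ge\Gamma_-$.
\end{lem}

\begin{proof}
Divide $[u_0,T]$ by times $u_j$ into steps with lengths in $[\tau,2\tau]$, and put $y_j=\lfloor x-(v+\tau^{-1/4})(T-u_j)\rfloor$. Define an auxiliary process, started from $H(\cdot,u_0)$, as follows. At each time $u_j$, keep its profile on $[y_j,\infty)$ and fill all sites $i\le y_j$. Between these times, use only the clocks in the stated region. Its value at $(x,T)$ is a function of the required kind.

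By finite speed, w.o.p.\ the omitted clocks act only between filled sites, so omitting them has no effect. Suppose the auxiliary profile equals $H$ on $[y_j,\infty)$ at time $u_j$. At time $u_{j+1}$, the difference of the two profiles at $y$ counts the discrepancies to the right of $y$. By Lemma~\ref{lem_fill} and \eqref{eq_tails}, it vanishes for $y\ge y_{j+1}$, except with probability $C\exp(-c\tau^{1/12})$. A union bound over at most $t$ steps proves the claim. The other side is symmetric.
\end{proof}

\section{The stationary measure of the two-species ASEP}\label{sec_measure}

\subsection{Queueing representation}

Take independent variables $\qa(i)\sim{\rm Ber}(\rho_1)$, $\qs(i)\sim{\rm Ber}(\rho_2)$ and $\qb(i)\ge1$ with $\Pb(\qb(i)>j)=q^j$, for $i\in\Z$. We call them the \emph{inputs}, with $\qa$ the arrivals and $\qs$ the services. The queue runs from right to left. Its length $Q(i)$ on the bond $(i,i+1)$ and its departures $\qd$ obey
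\begin{equation}\label{eq_queue}
\qd(i)=\qs(i)\max\big\{\qa(i),\Id_{\{\qb(i)\le Q(i)\}}\big\},\qquad Q(i-1)=Q(i)+\qa(i)-\qd(i).
\end{equation}
A service is \emph{unused} if $\qs(i)=1$ and $\qd(i)=0$. By~\cite{Mar20}, for the stationary queue $(\qd,\qs)$ has the law of $(\eta^1_0,\eta^2_0)$, and we identify the two. Put $\qr=\qa+\qs-\qd$. The sequences $\qd,\qs,\qa,\qr$ are the configurations of the profiles
\begin{equation}\label{eq_profiles}
H^\qd=H^1(\cdot,0),\qquad H^\qs=H^2(\cdot,0),\qquad H^\qa=H^\qd+Q,\qquad H^\qr=H^\qs+Q .
\end{equation}

The next lemma collects standard properties. Part (d) is Burke's theorem for this queue.

\begin{lem}\label{lem_queue}
\begin{itemize}
\item[(a)] $Q(0)$ has exponential tails and variance $\kappa$.
\item[(b)] $Q(i-1)$ is nondecreasing in $Q(i),\qa(i),\qb(i)$ and nonincreasing in $\qs(i)$. A unit change of one of these changes it by at most one.
\item[(c)] $Q(y)$ is a function of the inputs on $(y,\infty)$. Except with probability $Ce^{-cn}$, the queue started empty at $y+n$ agrees with $Q$ on $(-\infty,y]$.
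\item[(d)] Read from left to right, $Q$ is a queue of the same law, with arrivals $\qd$, services $\qr$ and departures $\qa$. In particular, $\qd$ and $\qr$ are independent Bernoulli sequences.
\end{itemize}
\end{lem}

\begin{proof}
The chain $Q$ steps up with probability $\rho_1(1-\rho_2)$, and down from $j$ with probability $(1-\rho_1)\rho_2(1-q^j)$. Its reversible law is proportional to $\theta^j/\prod_{i=1}^j(1-q^i)$. By Euler's identity, this is the law of a sum of independent geometric variables with ratios $\theta q^j$, $j\ge0$. This gives (a). Part (b) is read off from \eqref{eq_queue}.

By (b), the two queues in (c) merge once $Q$ hits $0$. The hitting and return times of $0$ have exponential tails, since the drift is uniformly negative outside a finite set. This gives (c).

An up-step has $(\qa,\qs,\qd,\qr)=(1,0,0,1)$ and a down-step has $(0,1,1,0)$. At all other sites $(\qa,\qs)=(\qd,\qr)$. Reversibility of $Q$ now gives (d).
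\end{proof}

On an enlarged probability space, the queue in (d) has independent inputs $(\qd,\qr,\qb^*)$, which we call the \emph{reversed inputs}. For $M\ge0$, let $\sigma_M$ record $Q$ on $[-M,M]$ and $\qa,\qs,\qd,\qr$ on $(-M,M]$. The three collections
\begin{equation}\label{eq_twosided}
\sigma_M,\qquad(\qa,\qs,\qb)\text{ on }(-\infty,-M],\qquad(\qd,\qr,\qb^*)\text{ on }(M,\infty)
\end{equation}
are independent and determine the profiles \eqref{eq_profiles}.

\subsection{Association of the heights}

\begin{lem}\label{lem_assoc}
The variables $H^\alpha(\pp)$ are associated, both unconditionally and given $\sigma_M$. In the representation \eqref{eq_twosided} with $M=0$, each of them is a nondecreasing $1$-Lipschitz function of $Q(0)$.
\end{lem}

\begin{proof}
For $y<-M$,
\[
H^\qs(y)=H^\qs(-M)+\sum_{y<i\le-M}\qs(i),\qquad H^\qd(y)=H^\qa(-M)+\sum_{y<i\le-M}\qa(i)-Q(y).
\]
By Lemma~\ref{lem_queue}(b), both are nondecreasing in $\qa$, $\qs$ and $-\qb$. For $y>M$,
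\[
H^\qd(y)=H^\qd(M)-\sum_{M<i\le y}\qd(i),\qquad H^\qs(y)=H^\qr(M)-\sum_{M<i\le y}\qr(i)-Q(y),
\]
and both are nonincreasing in $\qd$, $\qr$ and $\qb^*$. For $M=0$ we have $H^\qa(0)=H^\qr(0)=Q(0)$, and $Q(0)-Q(y)$ is nondecreasing and $1$-Lipschitz in $Q(0)$. The evolution preserves these properties and is monotone in the clocks. So all heights are monotone, in the same directions, in a family of independent variables and Poisson processes. Harris' inequality gives the claim.
\end{proof}

\subsection{Time reversal}

Let $\mathbf H=(H^\qd,H^\qs;H^\qa,H^\qr)$. Define $\mathbf H_{u,u'}$ by evolving the first pair for time $u$ under the basic coupling, and the second pair for time $u'$ under the mirrored basic coupling, with an independent set of clocks. A function of four profiles is \emph{invariant} if it is unchanged when one constant is added to the first and third profiles and another to the second and fourth.

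\begin{prop}\label{prop_reversal}
Let $\Phi$ be a bounded invariant function of finitely many height values. Then $\E\,\Phi(\mathbf H_{t-u,u})$ does not depend on $u\in[0,t]$.
\end{prop}

\begin{proof}
Encode the values $(1,1),(0,1),(0,0)$ of $(\qd,\qs)$ by the colours $1,2,3$, and do the same for $(\qa,\qr)$. On vectors indexed by the queue length, define
\[
\mathbf Ue_j=e_{j+1},\qquad\mathbf De_j=(1-q^j)e_{j-1},\qquad\mathbf Ke_j=q^je_j .
\]
These matrices satisfy
\begin{equation}\label{eq_algebra}
\mathbf{DU}-q\mathbf{UD}=(1-q)\mathbf I,\qquad\mathbf{DK}=q\mathbf{KD},\qquad\mathbf{KU}=q\mathbf{UK}.
\end{equation}
Put $A_{11}=A_{33}=\mathbf I$, $A_{22}=\mathbf K$, $A_{13}=\mathbf D$, $A_{31}=\mathbf U$, and $A_{\alpha\gamma}=0$ otherwise.

Condition on $Q(y+1)=j$ and on everything further right. Consider the event that the sites $y,y+1$ have colours $(\alpha,\beta)$ in the first pair and $(\gamma,\delta)$ in the second, and that $Q(y-1)=j'$. By \eqref{eq_queue}, its probability is $(A_{\alpha\gamma}A_{\beta\delta})(j',j)$ times the Bernoulli weight of $\qa$ and $\qs$ at these sites. The law of everything further left depends only on $j'$. A jump across $(y,y+1)$ in either pair changes neither the Bernoulli weight nor the heights at $y\pm1$.

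Let $c(\alpha,\beta)$ equal $1$, $0$ or $q$ according as $\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$. Up to the factor $1/(1-q)$, the first pair exchanges $(\alpha,\beta)$ at rate $c(\alpha,\beta)$ and the second exchanges $(\gamma,\delta)$ at rate $c(\delta,\gamma)$. In Appendix~\ref{app} we verify that
\begin{equation}\label{eq_local}
\begin{aligned}
&c(\beta,\alpha)A_{\beta\gamma}A_{\alpha\delta}-c(\gamma,\delta)A_{\alpha\delta}A_{\beta\gamma}\\
&\qquad=\Big[c(\alpha,\beta)-c(\delta,\gamma)+\tfrac{1-q}2(\alpha+\gamma-\beta-\delta)\Big]A_{\alpha\gamma}A_{\beta\delta}.
\end{aligned}
\end{equation}
Let $\mathcal L_y$ and $\mathcal L_y^*$ be the generators of the two evolutions at this bond. Put $\nu=\qa+\qs$, so that $(\alpha+\gamma)/2=3-\nu(y)$ whenever $A_{\alpha\gamma}\neq0$. Comparing the coefficients of each state, \eqref{eq_local} gives
\begin{equation}\label{eq_telescope}
\E\big[(\mathcal L_y-\mathcal L_y^*)\Psi(\mathbf H)\big]=\E\big[(\nu(y+1)-\nu(y))\Psi(\mathbf H)\big]
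\end{equation}
for every bounded invariant $\Psi$.

Let $\Psi_u$ be the result of applying the two semigroups to $\Phi$ for times $t-u$ and $u$. It is invariant, and $-\partial_u\Psi_u=\sum_y(\mathcal L_y-\mathcal L_y^*)\Psi_u$. The series converges uniformly by finite speed. By \eqref{eq_telescope}, its expectation is $\lim_n\E[(\nu(n+1)-\nu(-n))\Psi_u]$. This limit is zero, because the $\nu(i)$ are i.i.d.\ and hence converge weakly in $L^2$ to their mean.
\end{proof}

\section{Dependence on the initial data near the origin}\label{sec_local}

This section concerns one species of density $\rho$. We assume $|x-vt|\le At^{2/3}$ for a fixed $A$, and all estimates are uniform in such $x$.

\subsection{The influence of a window}

Let $B$ be a configuration that is empty far to the left and full far to the right, and let $H_0$ be a profile. Run the queue \eqref{eq_queue} with the particles of $H_0$ as arrivals and $B$ as services, started empty far to the right. Put $V(H_0,B)=H_0(y)-Q(y)$, where $y$ is any site to the left of all particles of $B$. The following is a form of the duality in \cite[Theorem~1.1]{BD26}. We include its short proof in our notation.

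\begin{lem}\label{lem_dual}
Let $B_t$ be a mirrored ASEP with $B_0(i)=\Id_{\{i>x\}}$. For the ASEP started from $H_0$, the height $H(x,t)$ has the law of $V(H_0,B_t)$.
\end{lem}

\begin{proof}
Given the arrival and the service at a site, the queue has the transition matrices $T_{00}=T_{11}=\mathbf I$, $T_{10}=\mathbf U$ and $T_{01}=\mathbf D+\mathbf K$. A jump across a bond, in either argument, affects the law of $V$ only through the product of the two matrices at that bond. We claim that the ASEP generator in the first argument and the mirrored generator in the second act equally on this product.

If either configuration is constant on the bond, both give zero. If the two configurations are opposite, both turn the product into $\mathbf I$ at the same rate. If they are equal and non-constant, the claim reads $T_{01}T_{10}-\mathbf I=q(T_{10}T_{01}-\mathbf I)$, which follows from \eqref{eq_algebra}.

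Only the bonds where $B$ is non-constant contribute, and their number has Poisson tails. Hence, for independent evolutions, the law of $V(H(\cdot,u),B_{t-u})$ does not depend on $u$. Finally, $V(H(\cdot,t),B_0)=H(x,t)$.
\end{proof}

\begin{lem}\label{lem_window}
Let $1\le n\le t^{2/3}$ and $\zeta\ge1$. Take two deterministic profiles $g,g'$ on $[-n,n]$ that agree at $\pm n$, such that $g(y)+\rho y$ and $g'(y)+\rho y$ oscillate by at most $\zeta\sqrt n$. Extend both by a Bernoulli configuration of density $\rho$. Then the laws of the resulting heights at $(x,t)$ have a coupling $(V,V')$ with
\[
|V-V'|\le2n\qquad\text{and}\qquad\Pb(V\ne V')\le C\zeta^2(nt^{-2/3})^{0.99}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem_dual} to both profiles, with the same $B_t$, the same $\qb$, and the same arrivals $\qa$ outside $(-n,n]$. The two queues agree on $[n,\infty)$, and $|V-V'|$ is their gap far to the left. By Lemma~\ref{lem_queue}(b), the gap is at most $2n$ at $-n$ and does not increase afterwards.

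Put $\delta=nt^{-2/3}$, $\lambda=C_1(1+|\log\delta|)$ with $C_1$ large, and $\e=\lambda t^{-1/3}$. Let $B^-\le B^+$ be a stationary mirrored two-species ASEP with densities $\rho-\e$ and $\rho+\e$, driven by the clocks of $B$. By \eqref{eq_twosided}, reflected, $B_t^-$ on $(-\infty,0]$ is independent of $B_t^+$ on $(0,\infty)$.

The configuration $B_0$ lies below $B_0^+$ with all sites $i>x$ filled, and above $B_0^-$ with all sites $i\le x$ emptied. The characteristics of $B^\pm$ from $x$ end at $x-vt\pm2\lambda t^{2/3}$. So Lemma~\ref{lem_fill} and \eqref{eq_tails} give
\begin{equation}\label{eq_sandwich}
B_t^-\le B_t\le B_t^+\quad\text{on }[-2t^{2/3},2t^{2/3}],
\end{equation}
except with probability $Ce^{-c\lambda}$. Put $L=\lceil(\zeta+3\lambda)\sqrt n\rceil$ and note that $n\e\le\lambda\sqrt n$. We discard a further event of probability $Ce^{-c\lambda}$, using Hoeffding's maximal inequality for $B^\pm_t$. We may then assume that $\qb\le L$ on $(-n,n]$, and that on each subinterval of $(-n,n]$ the numbers of arrivals and services differ by at most $L$, for both queues.

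If $Q(n)\ge2L$, both queues stay at or above $L$ in the window. They use every service there, so they agree at $-n$ and $V=V'$. Also, $Q(n)$ is at least the number of arrivals minus services on any interval $(n,n+j]$. Hence $V\ne V'$ forces the event
\[
E_+=\Big\{\sum_{n<i\le n+j}\big(\qa(i)-B_t^+(i)\big)<2L\text{ for all }j\le t^{2/3}\Big\}.
\]

Suppose that $Q(n)<2L$. A service in the window can be unused only at a queue length below $L$. So both queues have length at most $3L$ at $-n$. Further left, consider the services that the shorter queue leaves unused. At each of them, $\qb$ exceeds its length by exactly one with conditional probability $1-q$. In that case a positive gap decreases by one. Except with probability $e^{-cL}$, the queues have therefore merged after $L'=\lceil6L/(1-q)\rceil$ such services. The number of these in $(-n-j,-n]$ is at least the number of services minus arrivals there, minus $3L$. Hence $V\ne V'$ also forces
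\[
E_-=\Big\{\sum_{-n-j<i\le-n}\big(B_t^-(i)-\qa(i)\big)<L'+3L\text{ for all }j\le t^{2/3}\Big\}.
\]

The events $E_+$ and $E_-$ are independent. Each implies that a random walk with steps in $\{0,\pm1\}$, drift $-\e$ and variance bounded below does not reach a level $L''\le CL$ in $t^{2/3}$ steps. Let $T_1$ be its hitting time of $1$ and $\varphi=\E\exp(-t^{-2/3}T_1)$. The quadratic equation for $\varphi$ gives $1-\varphi\le C(\e+t^{-1/3})$. Therefore $\Pb(E_\pm)\le C(1-\varphi^{L''})\le CL\e$. Altogether,
\[
\Pb(V\ne V')\le CL^2\e^2+Ce^{-c\lambda}\le C\zeta^2\lambda^4\delta+Ce^{-c\lambda}\le C\zeta^2\delta^{0.99}.\qedhere
\]
\end{proof}

\subsection{Linearisation}

Write $H=H(x,t)$ for the stationary height, and define
\[
p^-(m)=-\chi^{-1}\Cov\big(\eta_0(0),\Id_{\{H\le m\}}\big),\qquad p^+(m)=\chi^{-1}\Cov\big(\eta_0(1),\Id_{\{H\le m\}}\big).
\]
Let $H^{(i)}$ be the height obtained by emptying the site $i$ at time $0$, and let $X_t^{(i)}$ be the discrepancy started at $i$. Filling the site $0$ raises the height by $\Id_{\{X_t^{(0)}>x\}}$, and filling the site $1$ lowers it by $\Id_{\{X_t^{(1)}\le x\}}$. Thus
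\begin{equation}\label{eq_p}
p^-(m)=\Pb\big(H^{(0)}=m,\ X_t^{(0)}>x\big),\qquad p^+(m)=\Pb\big(H^{(1)}=m+1,\ X_t^{(1)}\le x\big).
\end{equation}

\begin{prop}\label{prop_linear}
Let $1\le N\le t^{1/100}$ and let $\omega$ be a configuration on $(-N,N]$. Let $\Sigma^-$ and $\Sigma^+$ be the sums of $\omega-\rho$ over $(-N,0]$ and $(0,N]$. Uniformly in $N$, $\omega$, $m\in\Z$ and integers $|j|\le N$,
\begin{equation}\label{eq_linear}
\begin{aligned}
&\Pb\big(H\le m+j\,\big|\,\eta_0=\omega\text{ on }(-N,N]\big)\\
&\qquad=\Pb(H\le m)+(j-\Sigma^-)\,p^-(m)+(j+\Sigma^+)\,p^+(m)+O(t^{-3/5}).
\end{aligned}
\end{equation}
Moreover $p^\pm\le Ct^{-1/3}$. For each $\delta\in(0,1)$, uniformly in $m,m'$,
\begin{equation}\label{eq_equi}
t^{1/3}|p^\pm(m)-p^\pm(m')|\le C\delta^{0.49}+C\delta^{-1}t^{-1/3}|m-m'|+o(1).
\end{equation}
\end{prop}

\begin{proof}
We replace the initial profile by a uniform bridge on windows of doubling size. For $g=(g_-,g_+)\in\Z^2$ with $0\le g_--g_+\le2n$, consider the random profile with values $g_\pm$ at $\pm n$ that is uniformly distributed in between and Bernoulli outside. Let $\Pi_n(g)$ be the probability that its height at $(x,t)$ is at most $0$. Let $\xi_n=(\xi,-\xi')$, where $\xi,\xi'$ are independent ${\rm Bin}(n,\rho)$ variables. For $n\in\{N,2N,4N,\dots\}$, put
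\[
G_n(g)=\E\,\Pi_n(g+\xi_{n-N}),\qquad R_n(g)=\E\,\Pi_{2n}(g+\xi_n)-\Pi_n(g).
\]
We consider $G_n$ on the strip $0\le g_--g_+\le2N$. There $G_{2n}(g)-G_n(g)=\E R_n(g+\xi_{n-N})$.

Both terms of $R_n(g)$ are averages over profiles on $[-2n,2n]$ with boundary values distributed as $g+\xi_n$. Couple them so that these values agree. By the maximal inequalities for random walks and bridges, the oscillation in Lemma~\ref{lem_window} has second moment at most $C(n+(g_--g_+-2\rho n)^2)$. For $2n\le t^{2/3}$ we obtain
\[
|R_n(g)|\le C\big(1+(g_--g_+-2\rho n)^2/n\big)(nt^{-2/3})^{0.99}.
\]
In particular, $|G_{2N}-G_N|\le CN^2t^{-0.66}$.

Write $\nabla^l$ for any difference operator of order $l$. For $l\le2$, the binomial weights $b_n$ satisfy $\sum_i(1+(i-\rho n)^2/n)|\nabla^lb_n(i)|\le Cn^{-l/2}$. Moving the differences onto the law of $\xi_{n-N}$ gives, for $n\ge2N$ and $l=1,2$,
\begin{equation}\label{eq_scales}
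|\nabla^lG_n|\le Cn^{-l/2},\qquad|\nabla^l(G_{2n}-G_n)|\le Cn^{-l/2}(1+N^2/n)(nt^{-2/3})^{0.99}.
\end{equation}
Summing over the scales below $n\le t^{2/3}$ yields
\begin{equation}\label{eq_sum}
\begin{aligned}
|\nabla(G_N-G_n)|&\le C(nt^{-2/3})^{0.49}\,t^{-1/3}+CN^2t^{-0.66},\\
|\nabla^2(G_N-G_n)|&\le CN^2t^{-0.66}.
\end{aligned}
\end{equation}
Taking $n\asymp t^{2/3}$, we find $|\nabla G_N|\le Ct^{-1/3}$ and $|\nabla^2G_N|\le CN^2t^{-0.66}$.

By Lemma~\ref{lem_window} with $\zeta=2\sqrt N$, the left side of \eqref{eq_linear} equals
\[
G_N\big(\rho N+\Sigma^--m-j,\ -\rho N-\Sigma^+-m-j\big)+O(N^2t^{-0.66}).
\]
Expanding around $(-m,-m)$ turns this into $c_0+c^-(j-\Sigma^-)+c^+(j+\Sigma^+)+O(N^4t^{-0.66})$. Here $-c^\pm$ are first differences of $G_N$ at $(-m,-m)$, and $c_0$ does not depend on $\omega$ or $j$. Set $j=0$, and take the mean over $\omega$ and the covariances with $\omega(0)$ and $\omega(1)$. This identifies $c_0$, $c^-$, $c^+$ with $\Pb(H\le m)$, $p^-(m)$, $p^+(m)$, up to $O(N^4t^{-0.66})$. Since $N^5t^{-0.66}\le t^{-3/5}$, we obtain \eqref{eq_linear} and $p^\pm\le Ct^{-1/3}$.

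For \eqref{eq_equi}, choose $n\asymp\delta t^{2/3}$ in the first line of \eqref{eq_sum} and use $|\nabla^2G_n|\le C/n$.
\end{proof}

\begin{prop}\label{prop_limit}
Let $x=x(w)$ and $\varsigma=\chi^{2/3}t^{1/3}$. Then $\psi_t^\pm(w,s)=\varsigma\,p^\pm(\lfloor\E H-s\varsigma\rfloor)$ converges to $f_w^\pm(s)$, uniformly in $s\in\R$.
\end{prop}

\begin{proof}
Let $w$ range over a compact interval. By Proposition~\ref{prop_linear}, the functions $\psi_t^\pm$ are bounded and asymptotically equicontinuous in $s$. For bounded Lipschitz $\varphi$, \eqref{eq_p} gives
\begin{equation}\label{eq_weak}
\int\varphi(s)\psi_t^-(w,s)\,ds=\E\big[\varphi(\h(w,t))\Id_{\{X_t>x(w)\}}\big]+O(t^{-1/3}).
\end{equation}
This is asymptotically equicontinuous in $w$, by \eqref{eq_X} and because $H(\cdot,t)$ is a random walk. The same holds for $\psi_t^+$. Mollifying in $s$ shows that $\psi_t^\pm$ are asymptotically equicontinuous in $(w,s)$. Let $\psi^\pm$ be continuous, locally uniform limits along a subsequence. Averaging \eqref{eq_linear} with $j=1$ gives
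\begin{equation}\label{eq_mass}
\Pb(H=m+1)=p^-(m)+p^+(m)+O(t^{-3/5}),
\end{equation}
so $\psi^+(w,s)+\psi^-(w,s)=f_w(s)$.

To find the difference, put $Z_x=-(H(x,t)-\E H(x,t))/\varsigma$ and $\bar\eta=\eta_0(0)-\rho$. By translation invariance, $Z_{x+1}$ has the law of $Z_x+\bar\eta/\varsigma$. Filling the site $0$ lowers $Z_x$ by $\Id_{\{X_t>x\}}/\varsigma$. For smooth $\varphi$ with $\varphi''$ of compact support, Taylor's formula therefore gives
\[
\begin{aligned}
\E\varphi(Z_{x+1})-\E\varphi(Z_x)&=\varsigma^{-1}\E[\bar\eta\,\varphi'(Z_x)]+\tfrac12\varsigma^{-2}\E[\bar\eta^2\varphi''(Z_x)]+O(t^{-1})\\
&=\frac{\chi}{2\varsigma^2}\,\E\big[\varphi''(Z_x)(1-2\cdot\Id_{\{X_t>x\}})\big]+O(t^{-1}).
\end{aligned}
\]
Note that $\chi/(2\varsigma^2)=1/\Lambda$. Sum over $x(w)\le x<x(w')$ and pass to the limit, using \eqref{eq_weak} and the uniform integrability given by \eqref{eq_tails}. We get
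\[
\int\varphi\,dF_{w'}-\int\varphi\,dF_w=\int_w^{w'}\!\!\int\varphi''(s)\,(\psi^+-\psi^-)(y,s)\,ds\,dy .
\]
Letting $\varphi$ approach $u\mapsto(s-u)_+$ shows that $(\psi^+-\psi^-)(w,s)=\partial_w\int_{-\infty}^sF_w$. Hence $\psi^\pm(w,s)=f_w^\pm(s)$ along every subsequence.

Finally, by \eqref{eq_p} the functions $\psi_t^\pm(w,\cdot)$ are nonnegative and form a tight family. Together with \eqref{eq_equi}, this makes them uniformly small for large $|s|$ and $t$. So the convergence is uniform on $\R$.
\end{proof}

By \eqref{eq_p} and \eqref{eq_X}, this also proves that $f_w^\pm\ge0$, with $\int f_w^+=P(w)$ and $\int f_w^-=1-P(w)$.

\section{The rate of decoupling of the height functions}\label{sec_decoupling}

Write $H_1=H^1(x_1(w),t)$ and $H_2=H^2(x_2(z),t)$, and fix $m=(m_1,m_2)\in\Z^2$. All estimates in this section are uniform in $m$. Let $p_\alpha^\pm$ be the quantity $p^\pm(m_\alpha)$ for $H_\alpha$, and put $p_\alpha=p_\alpha^-+p_\alpha^+$. Set
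\[
k=\lfloor t^{1/1000}\rfloor,\qquad M=k^6,\qquad\sigma=\sigma_M .
\]
The variables that we subtract from the heights are
\[
\ell_1=H^\qa(k)=Q(k)-\sum_{0<i\le k}\qd(i),\qquad\ell_2=H^\qr(-k)=Q(-k)+\sum_{-k<i\le0}\qs(i).
\]
The pair $\ell=(\ell_1,\ell_2)$ is determined by $\sigma_k$, and $|\ell_\alpha|\le2k$ w.o.p. By Lemma~\ref{lem_assoc},
\begin{equation}\label{eq_positive}
D_\sigma(m):=\Cov\big(\Id_{\{H_1\le m_1\}},\Id_{\{H_2\le m_2\}}\,\big|\,\sigma\big)\ge0 .
\end{equation}
For each of the two choices $j=(0,0)$ and $j=\ell$, conditioning on $\sigma$ gives
\begin{equation}\label{eq_total}
\Cov\big(\Id_{\{H_1\le m_1+j_1\}},\Id_{\{H_2\le m_2+j_2\}}\big)=\E D_\sigma(m+j)+\mathcal C(j),
\end{equation}
where $\mathcal C(j)$ is the covariance of the two variables $\Pb(H_\alpha\le m_\alpha+j_\alpha\,|\,\sigma)$. We show that the left side is negligible for $j=\ell$, compute $\mathcal C(j)$, and prove that the first term on the right is almost the same for both choices.

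\subsection{Independence after a local shift}

\begin{lem}\label{lem_indep}
For $j=\ell$, the left side of \eqref{eq_total} is negligible.
\end{lem}

\begin{proof}
The pair $(H_1-\ell_1,H_2-\ell_2)$ is an invariant function of $\mathbf H_{t,0}$. By Proposition~\ref{prop_reversal}, it has the law of the same function $(Y_1,Y_2)$ of $\mathbf H_{t/2,t/2}$. Here $Y_1$ is the evolved $H^\qd$ at $x_1(w)$ minus the evolved $H^\qa$ at $k$. Likewise $Y_2$ is the evolved $H^\qs$ at $x_2(z)$ minus the evolved $H^\qr$ at $-k$.

Each of these four processes is stationary. Apply Lemma~\ref{lem_cone}, or its mirror image, with $u_0=0$, $T=t/2$ and $\tau=\sqrt k$. Use $\Gamma_-$ for the two terms of $Y_1$ and $\Gamma_+$ for those of $Y_2$. At time $u$, the clocks of the first pair are then needed only in the regions
\[
y\ge v_1(t/2+u)-o(t)\ \text{ for }Y_1,\qquad y\le v_2(t/2+u)+o(t)\ \text{ for }Y_2 .
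\]
The mirrored clocks are needed only in the regions
\[
\begin{aligned}
y&\ge k-C_0\tau+(v_1-\tau^{-1/4})(t/2-u)&&\text{for }Y_1,\\
y&\le-k+C_0\tau+(v_2+\tau^{-1/4})(t/2-u)&&\text{for }Y_2 .
\end{aligned}
\]
Since $v_1>v_2$, the regions are disjoint in both cases. As for the initial data, $Y_1$ needs only $(\qa,\qd,Q)$ to the right of $v_1t/2-o(t)$, and $Y_2$ needs only $(\qs,\qr,Q)$ to the left of $v_2t/2+o(t)$. These are nearly independent by Lemma~\ref{lem_queue}(c). Hence so are $Y_1$ and $Y_2$.
\end{proof}

\subsection{The conditional means}

Let $\Sigma_\qa,\Sigma_\qs$ be the centred sums of $\qa,\qs$ over $(-M,0]$. Let $\Sigma_\qd,\Sigma_\qr$ be the centred sums of $\qd,\qr$ over $(0,M]$, and let $\bar Q=Q(0)-\E Q(0)$. These five variables are independent, by \eqref{eq_twosided} applied at the origin.

\begin{lem}\label{lem_means}
For both choices of $j$, up to errors $O(t^{-3/5})$ in $L^2$,
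\begin{equation}\label{eq_means}
\begin{aligned}
\Pb(H_1\le m_1+j_1\,|\,\sigma)&=\Pb(H_1\le m_1)+j_1p_1-(\Sigma_\qa+\bar Q)\,p_1^-+\Sigma_\qd\,p_1^+,\\
\Pb(H_2\le m_2+j_2\,|\,\sigma)&=\Pb(H_2\le m_2)+j_2p_2-\Sigma_\qs\,p_2^-+(\Sigma_\qr-\bar Q)\,p_2^+ .
\end{aligned}
\end{equation}
Consequently, up to errors $O(t^{-0.9})$,
\begin{equation}\label{eq_C}
\mathcal C(0)=\kappa\,p_1^-p_2^+,\qquad\mathcal C(\ell)=\kappa\,\big(p_1^-p_2^+-p_1^-p_2-p_1p_2^+\big).
\end{equation}
\end{lem}

\begin{proof}
Let $W=(-2M,2M]$. By Lemma~\ref{lem_queue}(c), $\sigma$ agrees w.o.p.\ with a function of the inputs on $W$. So $(\sigma,\qs|_W)$ is nearly independent of the clocks and the rest of $\qs$. We may therefore apply \eqref{eq_linear} with $N=2M$ and $\omega=\qs|_W$, and then take the conditional expectation given $\sigma$. Clearly $\E[\Sigma^-|\sigma]=\Sigma_\qs$. By \eqref{eq_profiles},
\begin{equation}\label{eq_balance}
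\sum_{0<i\le n}\qs(i)=\sum_{0<i\le n}\qr(i)-Q(0)+Q(n).
\end{equation}
Take $n=2M$. The reversed inputs beyond $M$ are independent of $\sigma$, and they determine $Q(2M)$ w.o.p. Hence $\E[\Sigma^+|\sigma]=\Sigma_\qr-\bar Q$ up to a negligible error. This proves the second line of \eqref{eq_means}. The first follows in the same way, with inputs and reversed inputs interchanged, from
\begin{equation}\label{eq_balance2}
\sum_{-n<i\le0}\qd(i)=\sum_{-n<i\le0}\qa(i)+Q(0)-Q(-n).
\end{equation}

The random terms in \eqref{eq_means} are $O(Mt^{-1/3})$ in $L^2$. So the errors contribute $O(t^{-0.9})$ to $\mathcal C(j)$. The variable $\ell_1$ agrees w.o.p.\ with a function of the reversed inputs on $(0,k]$, and $\ell_2$ with a function of the inputs on $(-k,0]$. Thus only three covariances between the two lines are not negligible. The first is $\Var\bar Q=\kappa$. The second is
\[
\Cov(\ell_1,\Sigma_\qr)=\Cov\Big(Q(k),\sum_{0<i\le k}\qr(i)\Big)=\Cov\big(Q(k),Q(0)-Q(k)\big).
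\]
Here we used \eqref{eq_balance} and the independence of $Q(k)$ from $\qs$ on $(0,k]$. The right side is $-\kappa$ up to a negligible error. In the same way, \eqref{eq_balance2} shows that the third, $\Cov(\Sigma_\qa,\ell_2)$, is $\kappa$ up to a negligible error. This gives \eqref{eq_C}.
\end{proof}

Lemmas~\ref{lem_indep} and~\ref{lem_means}, with \eqref{eq_total} and $p^\pm_\alpha\le Ct^{-1/3}$, imply
\begin{equation}\label{eq_size}
\E D_\sigma(m+\ell)=O(t^{-2/3}).
\end{equation}

\subsection{The conditional covariance}

\begin{lem}\label{lem_shift}
We have $\E D_\sigma(m)=\E D_\sigma(m+\ell)+O(t^{-2/3}/k)$.
\end{lem}

\begin{proof}
We hide $\ell$ inside a much larger random shift that preserves the law of the initial data.

\emph{Step 1: the random shift.}
Call a site $i$ \emph{free} if $Q(i-1)=Q(i)=0$. At a free site $(\qd,\qs)=(\qa,\qr)$. Given the path $Q$ and all other sites, the colours of the free sites are i.i.d., and each of $1,2,3$ has positive probability. Pair the free sites of $(-M,-k]$ with those of $(k,M]$ in increasing order, until one side is exhausted. Let $n_1$ and $n_2$ be the numbers of pairs with colour sets $\{1,2\}$ and $\{2,3\}$. The return times of $Q$ to $0$ have exponential tails, so $n_1,n_2\ge cM$ w.o.p.

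Exchange the two colours in each of these $n_1+n_2$ pairs, independently with probability $1/2$. This preserves the law of $(\qa,\qs,\qd,\qr,Q)$ and does not change $\ell$. Denote the new objects by primes, and evolve them with the same clocks. Let $\gamma_\alpha$ be the change in the number of particles of $\eta_0^\alpha$ in $(-M,0]$. Given $\sigma$, the variables $\gamma_1,\gamma_2$ are independent, and $\gamma_\alpha$ is a constant plus a ${\rm Bin}(n_\alpha,1/2)$ variable.

Outside $(-M,M)$, the new initial profile of species $\alpha$ is the old one plus $\gamma_\alpha$. After subtracting $\gamma_\alpha$, both lie between the lowest and the highest profile with these outside values. By monotonicity, $\Pb(H_\alpha'\ne H_\alpha+\gamma_\alpha)$ is at most the difference of the mean heights for the two extreme profiles. Lemma~\ref{lem_window} with $\zeta=2\sqrt M$ gives
\begin{equation}\label{eq_pivotal}
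\Pb(H_\alpha'\ne H_\alpha+\gamma_\alpha)\le CM^3t^{-0.66}.
\end{equation}

\emph{Step 2: inserting the shift.}
We claim that, for both choices of $j$,
\begin{equation}\label{eq_insert}
\E D_\sigma(m+j)=\E D_\sigma(m+j-\gamma)+O(M^3t^{-0.66-1/30}).
\end{equation}
Put $I_\alpha'=\Id_{\{H_\alpha'\le m_\alpha+j_\alpha\}}$, $I_\alpha=\Id_{\{H_\alpha+\gamma_\alpha\le m_\alpha+j_\alpha\}}$ and $\mathcal S=(\sigma,\sigma')$. The two expectations in \eqref{eq_insert} equal $\E\Cov(I_1',I_2'|\mathcal S)$ and $\E\Cov(I_1,I_2|\mathcal S)$. Their difference is
\[
\E[Z_1I_2']+\E[Z_2I_1],\qquad Z_\alpha=I_\alpha'-I_\alpha-\E[I_\alpha'-I_\alpha\,|\,\mathcal S].
\]
We have $\E Z_\alpha=0$, and $\E|Z_\alpha|\le CM^3t^{-0.66}$ by \eqref{eq_pivotal}.

In Step~3 we construct a variable $\hat H$, nearly independent of $Z_1$, with $|\hat H-H_2|\le t^{0.3}$ w.o.p. Since $|H_2'-H_2|\le CM$, w.o.p.\ $I_2'$ equals $\Id_{\{\hat H\le m_2\}}$ unless $|\hat H-m_2|\le2t^{0.3}$. By \eqref{eq_mass}, the last event has probability at most $Ct^{-1/30}$. Up to negligible terms, we obtain $|\E[Z_1I_2']|\le Ct^{-1/30}\,\E|Z_1|$. The term $\E[Z_2I_1]$ is bounded in the same way, using $\qa$ instead of $\qr$ in Step~3. This proves \eqref{eq_insert}.

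\emph{Step 3: construction of $\hat H$.}
This step is a quantitative version of the argument in \cite[Section~6]{FG25}. Let $\hat\qr$ be $\qr$ with the sites of $(-2M,2M]$ resampled, and let $H^{\hat\qr}$ be its profile, vanishing at $0$. By Lemma~\ref{lem_queue}(c) and (d), $\hat\qr$ is nearly independent of $(\qd,\mathcal S)$. Put $u_0=t^{5/6}$, $y_0=\lfloor v_2u_0\rfloor$ and $h_0=\lfloor\E H^2(y_0,u_0)\rfloor$. Start an ASEP at time $u_0$ from the profile $y\mapsto H^{\hat\qr}(y-y_0)+h_0$, and let $\hat H$ be its height at $(x_2(z),t)$.

By \eqref{eq_tails} and \eqref{eq_profiles}, w.o.p.\ we have for all $|y|\le t^2$ that
\[
|H^2(y+y_0,u_0)-H^2(y,0)-h_0|\le t^{0.29},\qquad|H^2(y,0)-H^{\hat\qr}(y)|\le CM .
\]
Monotonicity and finite speed give $|\hat H-H_2|\le t^{0.3}$ w.o.p.

Next apply Lemma~\ref{lem_cone} with $T=t$ and $\tau=t^{4/5}$. It shows that $\hat H$ agrees w.o.p.\ with a function of $\hat\qr$ and of the clocks at times $u\ge u_0$ to the left of the line $y=(v_1+v_2)u/2$. It also shows that $H_1$ and $H_1'$ agree w.o.p.\ with functions of $(\qd,\mathcal S)$ and of the remaining clocks. Hence $\hat H$ and $Z_1$ are nearly independent.

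\emph{Step 4: removing $\ell$.}
Suppose that $n_1,n_2\ge cM$ and $|\ell_1|,|\ell_2|\le2k$. For $i\in\Z^2$ within distance $k\sqrt M$ of $\E[\gamma|\sigma]$, the ratios of binomial coefficients give
\[
\frac{\Pb(\gamma=i+\ell\,|\,\sigma)}{\Pb(\gamma=i\,|\,\sigma)}=1+O(k^2/\sqrt M)=1+O(1/k).
\]
The other values of $i$ have negligible total weight in both the numerator and the denominator. Because $D_\sigma\ge0$ by \eqref{eq_positive}, it follows that
\[
\E D_\sigma(m-\gamma)=\big(1+O(1/k)\big)\,\E D_\sigma(m+\ell-\gamma)
\]
up to a negligible error. The error in \eqref{eq_insert} is $O(t^{-0.675})$, which is $O(t^{-2/3}/k)$. The lemma now follows from \eqref{eq_insert} and \eqref{eq_size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Subtract \eqref{eq_total} with $j=\ell$ from \eqref{eq_total} with $j=(0,0)$. By Lemmas~\ref{lem_indep}, \ref{lem_means} and~\ref{lem_shift},
\[
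\Cov\big(\Id_{\{H_1\le m_1\}},\Id_{\{H_2\le m_2\}}\big)=\kappa\,\big(p_1^-p_2+p_1p_2^+\big)+O(t^{-2/3}/k),
\]
uniformly in $m$. The events in \eqref{eq_main} are complements of events $\{H_\alpha\le m_\alpha\}$, and taking both complements does not change the covariance. Proposition~\ref{prop_limit} completes the proof.
\end{proof}

\section{Covariances and the two-point function}\label{sec_twopoint}

\subsection{A formula for each mixed correlation}

Define $K_\alpha(x,t)=\Cov(H^\alpha(x,t),Q(0))$. By Lemma~\ref{lem_assoc}, $0\le K_\alpha\le\kappa$. Proposition~1.2 of~\cite{FG25} writes the sum of the two mixed correlations as a discrete Laplacian. The next result does so for each of them separately. We write $\Delta$ for the discrete Laplacian in $x$ and extend the stationary process to negative times.

\begin{prop}\label{prop_formula}
We have $S_{1,2}=\Delta K_1$ and $S_{2,1}=\Delta K_2$. For $\pp=(x,t)$ and $\pp'=(x',t')$,
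\begin{equation}\label{eq_cov}
\Cov\big(H^1(\pp),H^2(\pp')\big)=K_1(\pp)+K_2(\pp')-\begin{cases}K_1(\pp-\pp'),&t\ge t',\\K_2(\pp'-\pp),&t\le t'.\end{cases}
\end{equation}
The last term vanishes if $t=t'$ and $x\ge x'$.
\end{prop}

\begin{proof}
At fixed times, correlations decay exponentially in space, by Lemma~\ref{lem_queue}(c) and finite speed. So we may define, for $t\in\R$,
\[
G(x,t)=\sum_{i>x}\sum_{j\le0}\Cov\big(\eta^1_t(i),\eta^2_0(j)\big).
\]
By translation invariance, $\Delta G(x,t)=S_{1,2}(x,t)=S_{2,1}(-x,-t)$. For large $n$, conservation of particles gives
\[
\begin{aligned}
H^1(x,t)&=\sum_{x<i\le n}\eta^1_t(i)-\sum_{0<i\le n}\eta^1_0(i)+J^1_n,\\
H^2(x',t')&=\sum_{-n<j\le0}\eta^2_0(j)-\sum_{-n<j\le x'}\eta^2_{t'}(j)+J^2_{-n},
\end{aligned}
\]
where $J^1_n$ and $J^2_{-n}$ are currents across the bonds at $n$ and $-n$. The currents drop out of the covariance as $n\to\infty$. Therefore
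\[
\Cov\big(H^1(\pp),H^2(\pp')\big)=G(\pp)+G(-\pp')-G(\pp-\pp')-G(0,0).
\]

Let $t\ge0$. We have $\qs(j)=\qr(j)+Q(j)-Q(j-1)$, and $\qr$ is independent of $\eta^1_t$. The sum over $j$ telescopes, so
\[
G(x,t)=\sum_{i>x}\Cov\big(\eta^1_t(i),Q(0)\big)=K_1(x,t).
\]
The last step uses that $\qd$ on $(0,\infty)$ is independent of $Q(0)$. The same fact gives $K_1(x,0)=0$ for $x\ge0$, and in particular $G(0,0)=0$. Similarly, $\qd(i)=\qa(i)+Q(i)-Q(i-1)$ and $\qa$ is independent of $\eta^2_t$. Hence $G(-x,-t)=-\sum_{j\le x}\Cov(Q(0),\eta^2_t(j))=K_2(x,t)$.
\end{proof}

\subsection{Limits of the mixed correlations}

\begin{lem}\label{lem_K}
Uniformly in $w\in\R$, we have $K_1(x_1(w),t)\to\kappa(1-P(w))$ and $K_2(x_2(w),t)\to\kappa P(w)$.
\end{lem}

\begin{proof}
Fix $w$ and write $K_1=-\sum_m\Cov(\Id_{\{H_1\le m\}},Q(0))$. By \eqref{eq_tails}, the terms with $|m-\E H_1|>t^{0.35}$ have a negligible sum. By \eqref{eq_means} with $j=(0,0)$, each remaining covariance is $-\kappa p^-(m)+O(t^{-3/5})$. Now \eqref{eq_p} and \eqref{eq_X} give the first limit. The second follows in the same way.

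The variable $Q(0)$ is nondecreasing in the reversed input $\qd$ and nonincreasing in the input $\qs$. By Harris' inequality, $\Cov(\eta^1_t(x),Q(0))\ge0\ge\Cov(\eta^2_t(x),Q(0))$. So $K_1$ and $K_2$ are monotone in $x$, with values in $[0,\kappa]$. Since $P$ is a continuous distribution function, the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_twopoint}]
Insert $S_{1,2}=\Delta K_1$ and sum by parts twice. The first expression in the theorem becomes
\[
\Lambda_1^{-1}\sum_x\phi''\Big(\frac{x-vt}{\Lambda_1}\Big)K_1(x,t)+o(1).
\]
For $v=v_1$, Lemma~\ref{lem_K} gives the limit $\kappa\int\phi''(1-P)=\kappa\int\phi'\fk$. For $v\ne v_1$, the function $K_1$ tends to a constant on the range of summation, so the limit is $0$. The proof for $S_{2,1}$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cov}]
Association is Lemma~\ref{lem_assoc}. It makes every covariance of indicators in (a) nonnegative, and their sum is $\Cov(H^1(\pp),H^2(\pp'))$ by Hoeffding's identity. The bound $2\kappa$ follows from \eqref{eq_cov}. Part (b) follows from \eqref{eq_cov} and Lemma~\ref{lem_K}.

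For (c), let $\mathcal F_T$ be generated by the $n$-species configuration at time $-T$, and put $\tilde H^\alpha(\pp)=H^\alpha(\pp)-H^\alpha(0,-T)$. Given $\mathcal F_T$, these variables are monotone in the clocks, hence associated. For $\alpha<n$, the pair $(\eta^\alpha,\eta^n)$ is a stationary two-species ASEP. The conditional means of $\tilde H^\alpha(\pp)$ and $\tilde H^n(\pp')$ are nondecreasing functions of its profiles at time $-T$. By Lemma~\ref{lem_assoc} they have nonnegative covariance. So (a) gives
\begin{equation}\label{eq_condcov}
\E\Cov\big(\tilde H^\alpha(\pp),\tilde H^n(\pp')\,\big|\,\mathcal F_T\big)\le2\kappa(\rho_\alpha,\rho_n)\le2\kappa(\rho_{n-1},\rho_n).
\end{equation}

Since $H^\alpha(\pp)=\tilde H^\alpha(\pp)-\tilde H^\alpha(0,0)$, we can regard $\Phi$ as a function of the variables $\tilde H^\alpha(\pp)$, with Lipschitz constants of sum at most $2\|\Phi\|$. Let $\Phi_0$ be the linear function with these constants as coefficients, and define $\Psi_0$ likewise. The functions $\Phi_0\pm\Phi$ and $\Psi_0\pm\Psi$ are nondecreasing. As in~\cite{New80}, association yields $|\Cov(\Phi,\Psi|\mathcal F_T)|\le\Cov(\Phi_0,\Psi_0|\mathcal F_T)$. By \eqref{eq_condcov},
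\[
|\E\Cov(\Phi,\Psi\,|\,\mathcal F_T)|\le8\,\kappa(\rho_{n-1},\rho_n)\,\|\Phi\|\,\|\Psi\| .
\]

Finally, an ASEP started from a configuration with asymptotic density $\rho_n$ on both sides converges in law to the Bernoulli measure~\cite{BM06}. Approximating $\E[\Psi|\eta^n_0]$ in $L^2$ by local functions, we get $\E[\Psi|\mathcal F_T]\to\E\Psi$ in $L^2$ as $T\to\infty$. Hence $\E\Cov(\Phi,\Psi|\mathcal F_T)\to\Cov(\Phi,\Psi)$, which proves (c).
\end{proof}

\appendix
\section{Verification of the matrix identity}\label{app}

We prove \eqref{eq_local}. Denote its square bracket by $\varpi$. If $(\alpha,\beta)$ and $(\gamma,\delta)$ contain the colour $2$ a different number of times, all three products vanish. If both pairs are constant, all coefficients vanish. Two situations remain.

\paragraph{Each pair contains the colour $2$ once.}
\begin{itemize}
\item Let $\beta=\delta=2$. The left side is $0$. For $(\alpha,\gamma)=(1,1),(1,3),(3,1),(3,3)$, the difference $c(\alpha,2)-c(2,\gamma)$ equals $1-q,\,0,\,0,\,q-1$. Hence $\varpi=0$.
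\item Let $\alpha=\gamma=2$. The left side is $0$. For the same four values of $(\beta,\delta)$, the difference $c(2,\beta)-c(\delta,2)$ equals $q-1,\,0,\,0,\,1-q$. Hence $\varpi=0$.
\item Let $\beta=\gamma=2$. The identity reads $c(2,\alpha)\mathbf KA_{\alpha\delta}=c(2,\delta)A_{\alpha\delta}\mathbf K$. It is trivial for $\alpha=\delta$. Otherwise it is one of the last two relations in \eqref{eq_algebra}.
\item Let $\alpha=\delta=2$. The identity reads $c(\beta,2)A_{\beta\gamma}\mathbf K=c(\gamma,2)\mathbf KA_{\beta\gamma}$, and holds for the same reason.
\end{itemize}

\paragraph{The colour $2$ does not occur.}
For $\alpha,\beta\in\{1,3\}$ we have
\begin{equation}\label{eq_antisym}
c(\beta,\alpha)-c(\alpha,\beta)=\tfrac{1-q}2(\alpha-\beta).
\end{equation}
\begin{itemize}
\item Let exactly one pair be constant. Then the three products coincide, because each has a factor $\mathbf I$ and the same other factor. The identity reduces to \eqref{eq_antisym}.
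\item Let $\alpha\ne\beta$ and $(\gamma,\delta)=(\beta,\alpha)$. Both products on the left are $\mathbf I$ and have the same coefficient, and $\varpi=0$.
\item Let $(\alpha,\beta)=(\gamma,\delta)=(1,3)$. The identity reads $q\mathbf{UD}-\mathbf{DU}=-(1-q)\mathbf I$, which is the first relation in \eqref{eq_algebra}. For $(3,1)$ both sides change sign.
\end{itemize}

\end{document}
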